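\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cP}{\mathcal P}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{The length of a matrix as a product of skew-symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A23, 15A21, 15A22, 15A63}

\begin{abstract}
Over an algebraically closed field of characteristic different from $2$, we
find the least number of skew-symmetric factors of every square matrix of
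size $n\geq 11$. Whenever a factorization exists, three factors suffice,
apart from two explicit families of congruence classes. We also find the
largest number of factors needed in each size $n\geq 3$. It is five for
$n=3$, $n=4$ and $n\equiv 2 \pmod 4$, and it is four in all other sizes.
\end{abstract}

\maketitle

\section*{Introduction}

This paper determines how many skew-symmetric factors are needed to write a
given square matrix. For symmetric factors the answer is at most two, by a
theorem of Frobenius \cite{Frobenius}. The skew-symmetric problem goes back to
Stenzel \cite{Stenzel}, who described the Jordan forms of the products of two
factors. Gow and Laffey \cite{Gow-Laffey} extended this description to
arbitrary fields. Laffey \cite{Laffey} studied longer products and bounded the
number of factors of an invertible matrix of even size $n\geq4$ independently
of $n$. The survey \cite{Wu} places these results among other factorization
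problems.

More recent work treats the question by algebraic geometry. Ye \cite{Ye} showed
that a generic complex matrix of even size $n\geq 8$ is a product of three
skew-symmetric matrices. Ju and Kim \cite{Ju-Kim} formulated the problem in
terms of the \emph{factorization length} of a matrix and computed the dimension
of the Zariski closure of the set of products of $d$ factors. Ju and Lee
\cite{Ju-Lee} found the ideals and degrees of all these closures. These results
determine the border length of a matrix, but not its length, because the sets
of products are not closed. We know of no earlier description of the products
of three factors, or of the length function itself.

Throughout, $k$ is an algebraically closed field of characteristic different
from $2$. We write $\cP_d$ for the set of square matrices over $k$ which are
products of exactly $d$ skew-symmetric matrices. The \emph{length} $\ell(A)$ is
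the least $d\geq1$ with $A\in\cP_d$. We put $J=\smat{0}{1}{-1}{0}$, and $0_j$
denotes the zero matrix of size $j$.

Let $A$ be an $n\times n$ matrix of rank $r$. We call $A$ \emph{admissible} if
$r$ is even or $n-r\geq 2$. We call $A$ a \emph{dilatation} if it is invertible
and similar to $\diag(a,b,\ldots,b)$ with $a\neq b$. We call $A$
\emph{exceptional} in the following two cases.
\begin{itemize}
\item[(I)] $A$ is congruent to $B\oplus J^{\oplus j}$ or to
$B\oplus J^{\oplus j}\oplus 0_1$, where $j\geq0$ and $B$ is a $2\times2$ matrix
with $B$ and $B+B^{\top}$ invertible.
\item[(II)] $A$ is symmetric, and either $r\equiv2\pmod 4$ and $n-r\leq1$, or
$r\equiv 3\pmod 4$ and $n-r\leq 3$.
\end{itemize}
Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $A$ be a matrix of size $n\geq3$ and rank $r$.
\begin{itemize}
\item[(1)] $A$ is a product of skew-symmetric matrices if and only if it is
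admissible. In this case $A\in\cP_5$.
\item[(2)] Let $A$ be admissible, with $r\geq8$ or $n-r\geq4$. Then
$A\in\cP_3$ if and only if $A$ is not exceptional.
\item[(3)] Let $A$ be admissible, with $n\geq 8$, or with $n\geq4$ and $r<n$.
Then $A\in\cP_4$ if and only if $A$ is not a dilatation.
\item[(4)] The largest length of an admissible matrix of size $n$ is $5$ if
$n=3$, $n=4$ or $n\equiv2\pmod4$. It is $4$ for all other $n$.
\end{itemize}
\end{theorem}

The size and rank hypotheses in (2) and (3) are automatic for $n\geq11$. Since
$\cP_2$ is known (Theorem \ref{thm:two}), we obtain the whole length function in
these sizes.

\begin{corollary}\label{cor:length}
Let $A$ be an admissible matrix of size $n\geq11$ which is not in
$\cP_1\cup\cP_2$. Then
\[
\ell(A)=\begin{cases}
3&\text{if $A$ is not exceptional,}\\
5&\text{if $n\equiv2\pmod 4$ and $A$ is a symmetric dilatation,}\\
4&\text{otherwise.}
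\end{cases}
\]
\end{corollary}

The central statement is part (2). An invertible matrix $A$ lies in $\cP_3$
exactly when there is an invertible skew-symmetric $S$ for which the elementary
divisors of the pencil $sA-S$ occur in pairs. We regard $A$ as a bilinear form
and split off planes on which it is alternating, until the size is eight. A
totally isotropic subspace of dimension four then makes the pencil block
triangular. We choose one block of $S$ so that all roots of the pencil have even
multiplicity, and the other block so that the Jordan structure at each root is
the required one. This treats the bilinear forms with repeated eigenvalues
together with the generic ones.

Some hypothesis is necessary in (2), since the products of three factors are
not dense in size six \cite[Table 1]{Ju-Lee}. We do not classify the products
of three factors in the remaining range $r\leq7$, $n-r\leq3$. We have not had
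access to the note \cite{Laffey}, and we claim no novelty for the five-factor
bound for invertible matrices or for the existence of invertible matrices
outside $\cP_4$. The proofs do not depend on that note.

The paper is arranged as follows.

In section \ref{sec:two}, we recall the description of $\cP_2$. We show that
exceptional matrices are not in $\cP_3$ and that dilatations are not in $\cP_4$.

In section \ref{sec:eight}, we construct the skew-symmetric factor $S$ for
invertible matrices of size eight.

In section \ref{sec:three}, we reduce the general problem for three factors to
this case and to the case of small rank.

In section \ref{sec:four}, we treat four and five factors and complete the proof
of Theorem \ref{thm:main}.

\section{Linear algebra of products of two skew-symmetric matrices}
\label{sec:two}

This section collects the elementary tools and proves the negative statements.
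We identify an $n\times n$ matrix $A$ with the bilinear form
$A(x,y)=x^{\top}Ay$ on $V=k^n$. We put
\[
q_A(x)=A(x,x),\qquad \rho(A)=\rank(A+A^{\top}).
\]
Thus $\rho(A)$ is the rank of the quadratic form $q_A$. The \emph{corank} of
$A$ is $n-\rank A$, and a \emph{plane} is a subspace of dimension two.

\subsection{Doubled matrices and some elementary lemmas}

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(1)] $\cP_d$ is stable under direct sums and scalar multiples, under
congruence if $d$ is odd, and under similarity if $d$ is even. Moreover
$\cP_d\subset\cP_{d+2}$.
\item[(2)] If $n$ is even or $A$ is singular, then $A=SA'$ with $S$
skew-symmetric and $\ker A'=\ker A$.
\end{itemize}
\end{lemma}

\begin{proof}
For the invariance, replace the factors $S_i$ alternately by $g^{\top}S_ig$ and
by $g^{-1}S_i(g^{\top})^{-1}$. A skew-symmetric matrix $S$ is congruent to
$J^{\oplus j}\oplus0$, so $S=STS$ for some skew-symmetric $T$. This gives the
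inclusion.

For (2), take a skew-symmetric $S$ of rank $2\lfloor n/2\rfloor$ with
$\im S\supset\im A$. Take any complement $H$ of $\ker S$, and put
$A'=(S|_H)^{-1}A$.
\end{proof}

\begin{theorem}[Stenzel \cite{Stenzel}, Gow and Laffey \cite{Gow-Laffey}]
\label{thm:two}
A matrix lies in $\cP_2$ if and only if each Jordan block with nonzero
eigenvalue occurs an even number of times, and the nilpotent Jordan blocks can
be grouped into pairs whose sizes differ by at most one. Blocks of size zero are
allowed in these pairs.
\end{theorem}

We call a matrix \emph{doubled} if each of its Jordan blocks occurs an even
number of times. The invertible members of $\cP_2$ are the invertible doubled
matrices, and they are stable under inversion. Hence, for invertible $A$,
\begin{equation}\label{eq:criterion}
A\in\cP_3\iff A^{-1}S\text{ is doubled for some invertible skew-symmetric }S.
\end{equation}
Taking $S=J\oplus J$ shows that $B\oplus B\in\cP_3$ for every $B\in GL_2(k)$. In
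particular $I_4\in\cP_3$.

The next lemma follows from Thompson's interlacing theorem \cite{Thompson}. We
include a direct proof.

\begin{lemma}\label{lem:rank-one}
If $X$ and $Y$ are doubled and $\rank(X-Y)\leq1$, then $X$ and $Y$ are similar.
\end{lemma}

\begin{proof}
Write $X-Y=uv^{\top}$. Fix $\lambda\in k$, and work over the localization of
$k[s]$ at the prime $\pi=s-\lambda$. For a module $M$ of finite length, let
$d_j(M)$ be the minimal number of generators of $\pi^{j-1}M$. If $M$ is the
cokernel of $s-X$, then $d_j(M)$ counts the Jordan blocks of $X$ with eigenvalue
$\lambda$ and size at least $j$.

The cokernels $M_X$ and $M_Y$ of $s-X$ and $s-Y$ have the same quotient $M'$ by
the class of $u$. The surjection $\pi^{j-1}M_X\to\pi^{j-1}M'$ has cyclic kernel,
and the same holds for $Y$. So $d_j(M_X)$ and $d_j(M_Y)$ both belong to
$\{d_j(M'),d_j(M')+1\}$. They are even, hence equal.
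\end{proof}

\begin{lemma}\label{lem:planes}
Let $n\geq4$, and assume that $\rank(A-\lambda)\geq2$ for all $\lambda\in k$.
\begin{itemize}
\item[(1)] There is a plane $E$ with $\dim(E+AE)=4$.
\item[(2)] If $n=4$, there is an invariant plane $\Pi$ such that $A$ is
nonscalar both on $\Pi$ and on $V/\Pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Decompose $V$ according to the invariant factors of $A$ into cyclic subspaces of
dimensions $d_1\geq d_2\geq\cdots$, with generators $z_1,z_2,\ldots$. There are
at most $n-2$ summands. So one of three cases occurs.

If $d_1\geq4$, take $E=\langle z_1,A^2z_1\rangle$ and any invariant plane $\Pi$.
If $d_2\geq2$, take $E=\langle z_1,z_2\rangle$ and let $\Pi$ be the first
summand.

Finally let $d_1=3$ and $d_2=1$. Then $Az_2=\lambda z_2$, and the minimal
polynomial has the form $(s-\lambda)(s-\alpha)(s-\beta)$. Take
$E=\langle z_1,(A-\lambda)z_1+z_2\rangle$, and let $\Pi$ be the invariant
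subspace generated by $(A-\alpha)z_1+z_2$.

When $n=4$, both $\Pi$ and $V/\Pi$ are cyclic of dimension two in each case.
This gives (2).
\end{proof}

\subsection{Obstructions to three and four factors}

\begin{proposition}\label{prop:obstruction}
A dilatation is not in $\cP_4$. An exceptional matrix is not in $\cP_3$.
\end{proposition}

\begin{proof}
Suppose that a dilatation $A$ with eigenvalues $a,b,\ldots,b$ equals $XY$ with
$X,Y\in\cP_2$. The doubled matrices $bX^{-1}$ and $Y=X^{-1}A$ differ by a matrix
of rank one. By Lemma \ref{lem:rank-one} they have the same determinant. This
gives $a=b$, a contradiction.

Now suppose that $A$ is exceptional and $A=S_1S_2S_3$ with skew-symmetric $S_i$.

\smallskip\noindent
{\bf Case 1.} $A$ is of type (I).

If $A=A'\oplus0_1$ with $A'$ invertible, then $n$ is odd and the $S_i$ are
singular. The inclusions $\ker S_3\subset\ker A$ and
$\ker S_1\subset\ker A^{\top}$ show that the last rows and columns of $S_1$ and
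$S_3$ vanish. Hence $A'\in\cP_3$. So we may assume $A=B\oplus J^{\oplus j}$.

In a basis of zeros of $q_B$ we have $B=\smat{0}{\alpha}{\beta}{0}$, with
$\alpha\beta(\alpha+\beta)\neq0$. Put $K=\alpha J\oplus J^{\oplus j}$. The
matrices $S_1^{-1}A$ and $S_1^{-1}K$ are doubled and differ by a matrix of rank
one. Lemma \ref{lem:rank-one} gives $-\alpha\beta=\det A=\det K=\alpha^2$, a
contradiction.

\smallskip\noindent
{\bf Case 2.} $A$ is of type (II), and $S_1$ and $S_3$ have rank at most $r+1$.

We may assume $A=I_r\oplus0$. For $i=1,3$, choose a skew-symmetric $T_i$ with
$S_iT_iS_i=S_i$, and write $AT_iA=t_i\oplus0$. Transposition gives
$A=-S_3S_2S_1$. Hence $AT_1S_1=A=S_3T_3A$, and
\[
t_1t_3\oplus0=AT_1AT_3A=AS_2A.
\]
So $t_1t_3$ is skew-symmetric, which means $t_1t_3=-t_3t_1$. The form $T_i$ is
nondegenerate on $\im S_i$, and $t_i$ is its restriction to the subspace
$\im A$, which has codimension at most one there. Thus $\dim\ker t_i\leq1$.

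Let $E_\lambda\subset k^r$ be the generalized eigenspaces of $t_1$. The standard
symmetric form pairs $E_\lambda$ perfectly with $E_{-\lambda}$, and
$t_3E_\lambda\subset E_{-\lambda}$. Therefore the $E_\lambda$ are mutually
orthogonal for the alternating form $t_3$.

The space $E_0$ is spanned by the vectors $t_1^hz$ for a single $z$. Each
$t_3t_1^h$ is skew-symmetric, so the form $t_3$ vanishes on $E_0$. Hence
$E_0\subset\ker t_3$. Both spaces have dimension at most one and congruent to
$r$ modulo $2$, so they are equal. It follows that $t_3$ is nondegenerate on
$E_\lambda$ for $\lambda\neq0$. Thus $\dim E_\lambda=\dim E_{-\lambda}$ is even
for $\lambda\neq0$. We obtain $r\equiv0$ or $1\pmod4$, a contradiction.

\smallskip\noindent
{\bf Case 3.} $A$ is of type (II), and $S_1$ or $S_3$ has rank at least $r+2$.

Since these ranks are even, we have $r\equiv3\pmod4$ and $n=r+3$. After
transposing we may assume that $S_1$ is invertible. Then $X=S_1^{-1}A$ belongs
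to $\cP_2$ and to the symplectic Lie algebra of $S_1$. For $\lambda\neq0$, the
eigenvalues $\lambda$ and $-\lambda$ of $X$ have the same even multiplicity. So
the nilpotent Jordan blocks of $X$ have total size congruent to $n\equiv2$
modulo $4$.

There are exactly three such blocks. By Theorem \ref{thm:two}, their sizes are
$1,h,h'$ with $|h-h'|\leq1$. In a symplectic Lie algebra, each odd size of
nilpotent block occurs an even number of times \cite[Theorem 1.6]{Jantzen}. The
sizes are therefore $1,1,2$. Their sum is $4$, a contradiction.
\end{proof}

\section{Construction of a factorization for invertible matrices of size eight}
\label{sec:eight}

In this section we construct a matrix $S$ as in \eqref{eq:criterion}. The Jordan
blocks of $A^{-1}S$ are given by the elementary divisors of $sA-S$, so the
problem is local at each root of $\det(sA-S)$.

\subsection{A block triangular pencil}

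\begin{lemma}\label{lem:normal}
An invertible matrix $A$ of size $2m$ is congruent to a matrix
\begin{equation}\label{eq:normal}
\mat{0}{I_m}{-C^{\top}}{Z},\qquad C\in GL_m(k).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find an $m$-dimensional subspace $U$ with $A(U,U)=0$, since a
change of basis in $U$ then normalizes the upper right block.

Choose $x\neq0$ and $\lambda\neq0$ with $A^{\top}x=\lambda Ax$. If
$\lambda\neq1$, then $q_A(x)=0$. If $\lambda=1$, then $\ker(A-A^{\top})$ has
positive even dimension, and we may choose $x$ in it with $q_A(x)=0$. The left
and right orthogonal spaces of $x$ are the same hyperplane $H$, and $A$ induces
a nondegenerate form on $H/\langle x\rangle$. We conclude by induction on $m$.
\end{proof}

Let $A$ be the matrix \eqref{eq:normal}. For $W\in GL_m(k)$ and a skew-symmetric
$\Sigma$, put $S=\smat{0}{W}{-W^{\top}}{\Sigma}$. This matrix is invertible and
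skew-symmetric, and
\[
L(s):=sA-S=\mat{0}{P(s)}{-Q(s)^{\top}}{N(s)},
\]
where
\[
P(s)=s-W,\qquad Q(s)=sC-W,\qquad N(s)=sZ-\Sigma .
\]

The \emph{type} of a matrix polynomial at $s_0\in k$ is the list of positive
exponents of $\pi=s-s_0$ in its Smith form. We call a type \emph{doubled} if
each exponent occurs an even number of times. If $P$ has type $(2,1)$ at $s_0$,
then $\ker P(s_0)$ contains a \emph{distinguished line}. It consists of the
vectors $x$ with $P(s)(x+\pi x')\equiv0\pmod{\pi^2}$ for some $x'$. The same
terminology applies to $Q$.

\begin{lemma}\label{lem:local}
Consider the pairing
\[
\nu\colon\ker Q(s_0)\times\ker P(s_0)\longrightarrow k,\qquad
\nu(y,x)=s_0Z(y,x)-\Sigma(y,x).
\]
The type of $L$ at $s_0$ is doubled in each of the following cases.
\begin{itemize}
\item[(a)] One of $P,Q$ is invertible at $s_0$, and the other has doubled type.
\item[(b)] Both $P$ and $Q$ have type $(1)$, and $\nu=0$.
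\item[(c)] One of $P,Q$ has type $(2,1)$ and the other has type $(1)$, and $\nu$
is nonzero but vanishes on the distinguished line.
\end{itemize}
\end{lemma}

\begin{proof}
Work over the local ring at $s_0$. Bring $P$ and $Q$ to Smith form by operations
within the block rows and block columns of $L$. Use their unit entries to clear
the corresponding columns and rows of $N$, and delete these unit entries. This
proves (a). In (b), and in (c) up to transposition and signs, the remaining
matrices are
\[
\mat{0}{\pi}{-\pi}{n_0},\qquad
\begin{pmatrix}0&\pi^2&0\\0&0&\pi\\-\pi&n_0&n_1\end{pmatrix}.
\]
The values of the $n_i$ at $s_0$ are the entries of $\nu$, so $\pi$ divides
$n_0$ and $n_1$ is a unit. The first matrix is $\pi$ times an invertible matrix.
Elimination with the pivot $n_1$ reduces the second to $\pi^2$ times an
invertible $2\times2$ matrix. The types are $(1,1)$ and $(2,2)$.
\end{proof}

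The following is the $2\times2$ case of Sourour's factorization theorem
\cite{Sourour}, with the eigenvectors recorded.

\begin{lemma}\label{lem:sourour}
Let $C'\in GL_2(k)$ be nonscalar, and let $a,b,e,f\in k^{\times}$ satisfy
$ae=bf\det C'$. There are a nonscalar matrix $W'$ and a basis $x,y$ of $k^2$
with the following properties.
\begin{itemize}
\item[(1)] The roots of $\det(s-W')$ are $a,e$, and those of $\det(sC'-W')$ are
$b,f$.
\item[(2)] $W'x=ex$ and $W'y=fC'y$, and the vectors $x,C'y$ are independent.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $y\neq0$ which is not an eigenvector of $C'$, and put $x=C'y-(a/f)y$.
Define $W'x=ex$ and $W'y=fx+ay=fC'y$. Then $W'$ has eigenvalues $e,a$. One root
of $\det(sC'-W')$ is $f$, and the product of its roots is $ae/\det C'=bf$.
\end{proof}

\subsection{Choice of the skew-symmetric factor}

Put $\Gamma=\smat{0}{1}{-1}{1}$.

\begin{lemma}\label{lem:scalar}
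We have $\Gamma\oplus J\in\cP_3$. If $m$ is even and $C$ is scalar, the matrix
\eqref{eq:normal} lies in $\cP_3$.
\end{lemma}

\begin{proof}
The matrix $\Gamma\oplus J$ is congruent to \eqref{eq:normal} with $C=I_2$ and
$Z=\diag(0,1)$. Take $W=\smat1101$ and $\Sigma=0$. With $\pi=s-1$ we get
\[
L=\begin{pmatrix}0&0&\pi&-1\\0&0&0&\pi\\-\pi&0&0&0\\1&-\pi&0&s\end{pmatrix}.
\]
Elimination with the pivots $-1$ and $1$ leaves $\pi^2\smat{0}{1}{-1}{s}$. So
$A^{-1}S$ is doubled.

Let $C=cI_m$ with $m$ even. If $c\neq1$, take $W=I_m$ and apply Lemma
\ref{lem:local}(a) at $1$ and $1/c$. If $c=1$, congruence by $\smat{I}{T}{0}{I}$
changes $Z$ into $Z+T^{\top}-T$. So we may assume that $Z$ is symmetric, and
then that it is diagonal with entries $0$ and $1$. Now $A$ is a direct sum of
copies of $J\oplus J$, $\Gamma\oplus J$ and $\Gamma\oplus\Gamma$, which all lie
in $\cP_3$.
\end{proof}

\begin{proposition}\label{prop:eight}
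Every invertible matrix $A$ of size eight with $\rho(A)\geq3$ lies in $\cP_3$.
\end{proposition}

\begin{proof}
We may assume that $A$ has the form \eqref{eq:normal} with $m=4$ and $C$
nonscalar. We choose $W$ and $\Sigma$ so that Lemma \ref{lem:local} applies at
every root of $\det P\det Q$. Recall that the values $\Sigma(y_i,x_i)$ can be
prescribed freely if the bivectors $y_i\wedge x_i$ are independent.

\smallskip\noindent
{\bf Case 1.} $C=I+uv^{\top}$.

Put $H=\{x\mid v^{\top}x=0\}$. For $\xi,x\in k^4$ we have
\[
q_A(\xi,x)=-(\xi^{\top}u)(v^{\top}x)+Z(x,x).
\]
A quadratic form of rank at least three cannot vanish on a hyperplane. Hence
$Z(x,x)$ is not identically zero on $H$. Choose $z_1,z_2\in H$ such that
$Z(z_i,z_i)\neq0$ and $u,z_1,z_2$ are independent. Let $\Pi$ be a complement of
$\langle z_1,z_2\rangle$ which contains $u$. Then $C=C'\oplus I_2$, where
$C'=C|_\Pi$ is nonscalar and has the eigenvalue $1$.

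Choose $a\neq b$ in $k^\times$ with $a^2=b^2\det C'$. Apply Lemma
\ref{lem:sourour} with $e=a$ and $f=b$. Then $s-W'$ has type $(2)$ at $a$, with
kernel $\langle x\rangle$. Since $b$ is an eigenvalue of $bC'$ but not of $W'$,
we have $bC'\neq W'$. So $sC'-W'$ has type $(2)$ at $b$, with kernel
$\langle y\rangle$.

Put $W=W'\oplus\diag(a,b)$. At $a$, the pencil $P$ has type $(2,1)$, with kernel
$\langle x,z_1\rangle$ and distinguished line $\langle x\rangle$, while $Q$ has
type $(1)$ with kernel $\langle z_1\rangle$. At $b$, the pencil $Q$ has type
$(2,1)$, with kernel $\langle y,z_2\rangle$ and distinguished line
$\langle y\rangle$, while $P$ has type $(1)$ with kernel $\langle z_2\rangle$.
Choose $\Sigma$ with
\[
\Sigma(z_1,x)=aZ(z_1,x),\qquad \Sigma(y,z_2)=bZ(y,z_2).
\]
The two pairings are nonzero, because they take the values $aZ(z_1,z_1)$ and
$bZ(z_2,z_2)$. Lemma \ref{lem:local}(c) applies at both points.

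\smallskip\noindent
{\bf Case 2.} $C=-I+uv^{\top}$ with $v^{\top}u=0$.

The space $H=\{x\mid v^{\top}x=0\}$ has dimension three. So it has a basis
$u,x_0,x_1$ with $Z(u,x_0)=Z(x_0,u)$. Choose $y$ with $v^{\top}y=1$, and define
\[
Wu=u,\qquad Wy=-y,\qquad Wx_0=-x_0,\qquad Wx_1=-x_1+x_0.
\]
At $-1$, the pencil $P$ has type $(2,1)$ with kernel $\langle x_0,y\rangle$, and
$Q$ has type $(1)$ with kernel $\langle u\rangle$. At $1$, the pencil $Q$ has
type $(2,1)$ with kernel $\langle x_0,2y+u\rangle$, and $P$ has type $(1)$ with
kernel $\langle u\rangle$. Both distinguished lines are $\langle x_0\rangle$.

Put $\Sigma(x_0,u)=Z(x_0,u)$. By the choice of $x_0$, both pairings then vanish
on the distinguished line. Both are nonzero for a general value of
$\Sigma(u,y)$. Again Lemma \ref{lem:local}(c) applies at both points.

\smallskip\noindent
{\bf Case 3.} $C$ is of neither form.

We choose an invariant plane $\Pi$ on which $C$ is nonscalar, as follows. If
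$\rank(C-c)=1$ for some $c$, take a plane which contains $\im(C-c)$ and is not
contained in $\ker(C-c)$. Otherwise use Lemma \ref{lem:planes}(2). With respect
to $\Pi$ and a complement, write
\[
C=\mat{C'}{C_{12}}{0}{C''},\qquad W=\mat{W'}{W_{12}}{0}{W''},
\]
where $W$ is still to be chosen. Put $\delta'=\det C'$ and $\delta''=\det C''$.
Either $C''$ is nonscalar, or $C''=cI_2$ with $c\neq1$ and
$(c,\delta')\neq(-1,1)$.

We first choose $W'$ and $W''$, together with four distinct nonzero numbers
$a,b,e,f$, so that the roots of the diagonal blocks are as in this table.
\[
\begin{array}{c|cccc}
 & s-W' & s-W'' & sC'-W' & sC''-W''\\ \hline
(\delta',\delta'')\neq(-1,-1) & a,e & a,f & b,f & b,e\\
(\delta',\delta'')=(-1,-1) & a,e & a,f & b,e & b,f
\end{array}
\]
For each nonscalar block of $C$ we use Lemma \ref{lem:sourour}. We denote by
$x,y$ the resulting basis of $\Pi$.

Consider the first row. If $C''$ is nonscalar, then $\delta'\delta''$ has a
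square root $a\notin\{1,\delta'\}$. Put $b=1$ and $e=\delta'f/a$, with $f$
general. The four numbers are distinct, and they satisfy $ae=bf\delta'$ and
$af=be\delta''$ as required.

If $C''=cI_2$, then $\delta'$ has a square root $e\notin\{1,c,c^{-1}\}$. Indeed,
if both square roots belonged to this set, we would have $(c,\delta')=(-1,1)$ or
$\delta'=c^2=-1$. Put $a=ce$, $b=1$, $f=c$ and $W''=\diag(a,f)$. These numbers
are distinct and satisfy $ae=bf\delta'$.

For the second row, put $a=1$ and $b=-1$. If $C''$ is nonscalar, take $e$ and
$f$ general. If $C''=cI_2$, then $c^2=-1$, and we take $f=c^{-1}$,
$W''=\diag(1,f)$ and $e$ general. In both situations the kernels of $f-W''$ and
$fC''-W''$ are distinct lines.

Next we choose $W_{12}$. Let $z_a$ and $z_b$ span the kernels of $a-W''$ and
$bC''-W''$. The images of $a-W'$ and $bC'-W'$ are $\langle x\rangle$ and
$\langle C'y\rangle$. We require
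\[
W_{12}z_a\in\langle x\rangle,\qquad (W_{12}-bC_{12})z_b\in\langle C'y\rangle .
\]
These are two affine equations for $W_{12}$. Their linear parts are independent
because $x$ and $C'y$ are independent, so there is a solution. Then $P$ has type
$(1,1)$ at $a$ and $Q$ has type $(1,1)$ at $b$. Lemma \ref{lem:local}(a) applies
at these two points.

At $e$ and at $f$, both pencils have type $(1)$. Let $x_e,x_f$ span the kernels
of $P$ at these points, and let $y_e,y_f$ span those of $Q$. We claim that
$y_e\wedge x_e$ and $y_f\wedge x_f$ are independent.

In the first row, $x_e=x$ and $y_f=y$ form a basis of $\Pi$, while
$y_e,x_f\notin\Pi$. So the two bivectors have independent images in
$(\Pi\wedge k^4)/\bigwedge^2\Pi\cong\Pi\otimes(k^4/\Pi)$. In the second row,
$y_e\wedge x_e$ spans $\bigwedge^2\Pi$, and $y_f\wedge x_f$ has nonzero image in
$\bigwedge^2(k^4/\Pi)$. This proves the claim. We can therefore choose $\Sigma$
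so that both pairings vanish, and Lemma \ref{lem:local}(b) applies at $e$ and
$f$.
\end{proof}

\section{Products of three skew-symmetric matrices in arbitrary size}
\label{sec:three}

We now prove the positive half of Theorem \ref{thm:main}(2). We pass from a
bilinear form to its restriction to a suitable subspace, and repeat this step
until the size is eight or the rank is at most three.

\subsection{Splitting off a nondegenerate subspace}

For a subspace $E\subset V$, put $E'=\{x\in V\mid A(x,E)=0\}$. If $A|_E$ is
nondegenerate, then $V=E\oplus E'$, and in an adapted basis
\begin{equation}\label{eq:split}
A=\mat{A|_E}{B}{0}{A|_{E'}}.
\end{equation}
The form $A|_{E'}$ has the same corank as $A$, and
$\rho(A|_{E'})\leq\rho(A)$.

\begin{lemma}\label{lem:split}
If $A|_E$ is nondegenerate, and both $A|_E$ and $A|_{E'}$ lie in $\cP_3$, then
$A\in\cP_3$.
\end{lemma}

\begin{proof}
Write $A|_E=S_1X_1$ and $A|_{E'}=S_2X_2$, with $S_i$ skew-symmetric and
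$X_i\in\cP_2$. For $c\in k^\times$ we have
\[
A=\mat{c^{-1}S_1}{0}{0}{S_2}\mat{cX_1}{cS_1^{-1}B}{0}{X_2}.
\]
Since $X_1$ is invertible, the spectra of $cX_1$ and $X_2$ are disjoint for
general $c$. The last factor is then similar to $cX_1\oplus X_2\in\cP_2$.
\end{proof}

We call $E$ an \emph{alternating plane} if $\dim E=2$ and $A|_E$ is nonzero and
alternating. Such a restriction is nondegenerate and lies in
$\cP_1\subset\cP_3$. Put $V_A=\ker A\cap\ker A^{\top}$.

\begin{lemma}\label{lem:terminal}
Suppose that $A$ has no alternating plane. Then $V_A$ has codimension at most
$\max(2,\rho(A))$. If $\rho(A)\geq4$, then $A$ is symmetric.
\end{lemma}

\begin{proof}
Put $G=A+A^{\top}$, $K=A-A^{\top}$ and $R=\ker G$, so that $V_A=R\cap\ker K$. By
assumption, $K(x,y)=0$ whenever $q_A$ vanishes on $\langle x,y\rangle$.

If $\rho(A)\leq1$, then $R$ has codimension at most one and $K(R,R)=0$. So $V_A$
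has codimension at most one in $R$. If $\rho(A)\geq2$, the zeros of $q_A$ span
$V$. Hence $K(R,V)=0$ and $V_A=R$.

Let $\rho(A)\geq4$. Passing to $V/R$, we may assume that $G$ is invertible. For
a zero $x\neq0$ of $q_A$, the restriction of $q_A$ to the $G$-orthogonal
hyperplane $x^{\perp}$ has rank at least two. So $x^\perp$ is spanned by zeros
of $q_A$, and $K(x^\perp,x)=0$. Thus $x$ is an eigenvector of $G^{-1}K$. The
quadric $q_A=0$ is irreducible and spans $V$, so $G^{-1}K$ is scalar. Since $K$
is skew-symmetric, $K=0$.
\end{proof}

\subsection{Invertible matrices}

\begin{proposition}\label{prop:invertible}
An invertible matrix of even size $n\geq8$ which is not exceptional lies in
$\cP_3$.
\end{proposition}

\begin{proof}
If $A$ is symmetric, then $4$ divides $n$, and $A$ is congruent to a direct sum
of copies of $I_4$. Assume from now on that $A$ is not symmetric. Put
$\rho=\rho(A)$ and $R=\ker(A+A^{\top})$. Note that a subspace $U$ with
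$A(U,U)=0$ has dimension at most $n/2$.

\smallskip\noindent
{\bf Case 1.} $\rho\leq2$.

An alternating plane contained in $R$ is an orthogonal direct summand, since its
left and right orthogonal spaces agree. Removing such planes, we write $A$ as
$A_0\oplus J^{\oplus j}$, where $A_0$ vanishes on $R_0=\ker(A_0+A_0^{\top})$.
The size $n_0$ of $A_0$ is even and satisfies $n_0-\rho\leq n_0/2$. Hence
$n_0\leq2\rho\leq4$, and we may assume $n_0>0$.

If $n_0=4$, take $U=R_0$ in the proof of Lemma \ref{lem:normal}. Then $C=I_2$,
and Lemma \ref{lem:scalar} applies. If $n_0=2$, then $\rho=1$ because $A$ is not
exceptional. So $A_0$ is congruent to $\Gamma$, and we use
$\Gamma\oplus J\in\cP_3$.

\smallskip\noindent
{\bf Case 2.} $\rho\geq3$.

We use induction on $n$, starting from Proposition \ref{prop:eight}. Let
$n\geq10$. By Lemma \ref{lem:split}, it suffices to find an alternating plane
$E$ such that $A|_{E'}$ is not symmetric and $\rho(A|_{E'})\geq3$.

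If $\rho\leq4$, then $\dim R>n/2$, so $R$ contains an alternating plane $E$. We
have $\rho(A|_{E'})=\rho<n-2$. In particular, the nondegenerate form $A|_{E'}$
is not symmetric.

Let $\rho\geq5$, and let $\mathcal I$ be the variety of planes on which $q_A$
vanishes. We claim that $\mathcal I$ is irreducible. Write $V=V_0\oplus R$ and
fix such a plane $E_0\subset V_0$. By Witt's theorem, $SO(V_0)$ is transitive on
the isotropic planes of $V_0$, and every isotropic line lies in one of them. So
$\mathcal I$ is the image of $SO(V_0)\times\mathrm{Gr}(2,E_0\oplus R)$, which
proves the claim.

Since $A$ is invertible, $E'$ has codimension two for every $E\in\mathcal I$.
Hence the three conditions
\[
A|_E\neq0,\qquad A|_{E'}\text{ is not symmetric},\qquad\rho(A|_{E'})\geq3
\]
are open on $\mathcal I$. It suffices to satisfy each of them separately. Lemma
\ref{lem:terminal} does this for the first. For either of the others, choose a
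subspace $F$ of dimension at most three such that $A|_F$ has the property in
question. The space $\{y\mid A(F,y)=0\}$ has dimension at least four, so it
contains some $E\in\mathcal I$. Then $F\subset E'$, and $A|_{E'}$ has the same
property.
\end{proof}

\subsection{Matrices of arbitrary rank}

\begin{lemma}\label{lem:small}
Let $A$ have rank $r$, with $\dim V_A\geq r$. If $r$ is even or $n>2r$, then
$A\in\cP_3$. In particular, every matrix of rank one and size at least three
lies in $\cP_3$.
\end{lemma}

\begin{proof}
Write $A=\sum_{i=1}^ru_iv_i^{\top}$. Choose independent vectors
$w_1,\ldots,w_r\in V_A$, so that $u_i^{\top}w_j=v_i^{\top}w_j=0$. Choose $z_i$
with $z_i^{\top}w_j=\delta_{ij}$, and put
\[
S=\sum_i(u_iz_i^{\top}-z_iu_i^{\top}),\qquad X=\sum_iw_iv_i^{\top}.
\]
Then $A=SX$, $X^2=0$ and $\rank X=r$. Theorem \ref{thm:two} gives $X\in\cP_2$.
\end{proof}

\begin{proposition}\label{prop:three}
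Let $A$ be admissible and not exceptional, of rank $r$. If $r\geq8$ or
$n-r\geq4$, then $A\in\cP_3$.
\end{proposition}

\begin{proof}
We distinguish four cases.

\smallskip\noindent
{\bf Case 1.} $A$ is symmetric.

Then $A$ is congruent to $I_4^{\oplus j}\oplus I_{r_0}\oplus0_{n-r}$ with
$0\leq r_0\leq3$. The hypotheses give $n-r\geq2$ if $r_0=1,2$, and $n-r\geq4$ if
$r_0=3$. So Lemma \ref{lem:small} applies to $I_{r_0}\oplus0_{n-r}$.

\smallskip\noindent
{\bf Case 2.} $n-r\geq4$, or $n-r\geq2$ and $\rho(A)\leq2$.

We prove that each of these two conditions alone implies $A\in\cP_3$. Both pass
from $A$ to $A|_{E'}$ when $E$ is an alternating plane. By Lemma
\ref{lem:split}, we may therefore assume that $A$ has no alternating plane.

Suppose that $n-r\geq4$. If $A$ is symmetric, Case 1 applies. Otherwise Lemma
\ref{lem:terminal} gives $\dim V_A\geq n-3$. Then $r\leq3$, $\dim V_A>r$ and
$n>2r$, so Lemma \ref{lem:small} applies.

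Under the second condition, Lemma \ref{lem:terminal} gives
$\dim V_A\geq n-2\geq r$ and $r\leq2$. If $r=1$, then $n\geq3$. So Lemma
\ref{lem:small} applies again.

\smallskip\noindent
{\bf Case 3.} $r\geq8$, $n-r\leq1$ and $\rho(A)\leq2$.

If $\ker A=\ker A^{\top}$, then $A$ is congruent to $A_1\oplus0_{n-r}$, where
$A_1$ is invertible and not exceptional. Proposition \ref{prop:invertible}
applies.

Otherwise $n$ is odd, and the two kernels are spanned by independent vectors
$p,p'$ with $A(V,p)=A(p',V)=0$. Factor $q_A=\varphi\psi$ into linear forms. Both
$p$ and $p'$ are zeros of $q_A$, and neither lies in $\ker(A+A^{\top})$. So
exactly one of $\varphi,\psi$ vanishes at each of them. We may assume
$\psi(p)\neq0$.

We claim that $\psi(p')\neq0$. Otherwise $\varphi(p')\neq0$. Write
$A(x,y)=K(x,y)+\varphi(x)\psi(y)$ with $K$ alternating, and take
$0\neq z\in\ker K$. The equations $A(z,p)=A(p',z)=0$ give
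$\varphi(z)=\psi(z)=0$. Hence $z\in\ker A=\langle p\rangle$, which contradicts
$\psi(p)\neq0$.

The hyperplane $E=\ker\psi$ thus contains neither $p$ nor $p'$. So $A|_E$ is
nondegenerate and alternating, and $A|_{E'}=0$. Lemma \ref{lem:split} applies.

\smallskip\noindent
{\bf Case 4.} $r\geq8$, $\rho(A)\geq3$, and $A$ is not symmetric.

There is a nondegenerate subspace of dimension $2\lfloor r/2\rfloor$. Indeed,
the restriction $A_1$ of $A$ to a common complement of $\ker A$ and
$\ker A^{\top}$ is nondegenerate. If $r$ is odd, then $A_1^{-1}$ is not
skew-symmetric. So $w^{\top}A_1^{-1}w\neq0$ for some $w$, and $A_1$ is
nondegenerate on the hyperplane $w^{\top}x=0$.

Consequently, for a general subspace $E$ of this dimension, $A|_E$ is
nondegenerate, is not symmetric, and has $\rho(A|_E)\geq3$. It lies in $\cP_3$
by Proposition \ref{prop:invertible}. The form $A|_{E'}$ is zero if $r$ is even.
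If $r$ is odd, it has rank one and size $n-r+1\geq3$. Lemmas \ref{lem:small} and
\ref{lem:split} complete the proof.
\end{proof}

\section{Products of four and five skew-symmetric matrices}
\label{sec:four}

For four factors, similarity replaces congruence. Singular matrices are treated
by an induction on Schur complements, modelled on that of Sourour
\cite{Sourour} but with scalar $2\times2$ pivots. Invertible matrices are
treated by means of section \ref{sec:three}.

\subsection{Four factors}

\begin{lemma}\label{lem:schur}
Let $A$ be similar to $\smat{bI_2}{B}{D}{F}$ with $b\neq0$. The Schur complement
$A'=F-b^{-1}DB$ has the same corank as $A$. If $A'\in\cP_4$, then $A\in\cP_4$.
Such a block form exists whenever $n\geq4$ and $\rank A\geq2$.
\end{lemma}

\begin{proof}
The assertion on the corank follows by block elimination. If $A'=XY$ with
$X,Y\in\cP_2$, choose $b_1b_2=b$ such that $b_1$ is not an eigenvalue of $X$ and
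$b_2$ is not an eigenvalue of $Y$. Then
\[
\mat{bI_2}{B}{D}{F}=\mat{b_1I_2}{0}{b_2^{-1}D}{X}\mat{b_2I_2}{b_1^{-1}B}{0}{Y},
\]
and both factors lie in $\cP_2$.

A block form amounts to a decomposition $V=E\oplus V'$ with $\dim E=2$ and
$(A-b)E\subset V'$. If $\rank(A-b)\leq1$ for some $b$, then $b\neq0$, and we
take $E\subset\ker(A-b)$. Otherwise we take $E$ from Lemma \ref{lem:planes}(1),
put $b=1$, and choose a complement $V'\supset(A-1)E$.
\end{proof}

\begin{proposition}\label{prop:four-singular}
Every singular admissible matrix of size $n\geq3$ lies in $\cP_4$, except for
the nilpotent $3\times3$ matrices of rank two, which do not.
\end{proposition}

\begin{proof}
If the corank is at least two, Lemma \ref{lem:schur} reduces us to the zero
matrix or to a matrix of rank one and size at least three. The latter lies in
$\cP_4$ by Lemmas \ref{lem:basic}(2) and \ref{lem:small}. It remains to treat
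corank one, where $n$ is odd.

Let $n=3$. By Theorem \ref{thm:two}, a member of $\cP_2$ of rank at least two is
similar to $\diag(b,b,0)$ with $b\neq0$. Since two planes in $k^3$ meet, a
product of two such matrices has a nonzero eigenvalue. Conversely, suppose that
$Ax=bx$ with $b\neq0$ and $x\neq0$. The induced map on $V/\langle x\rangle$ has
rank one, so there is $y$ with $x,y,Ay$ independent. Apply Lemma
\ref{lem:schur} with $E=\langle x,y\rangle$ and $V'=\langle(A-b)y\rangle$. The
Schur complement is $0_1$.

Let $n=5$. If $\rank(A-b)\leq1$ for some $b$, then $A$ is similar to
$bI_4\oplus0_1\in\cP_2$. Otherwise, for a general plane $E$, the space $H=E+AE$
is a hyperplane and $E\not\subset\im A$. Hence $\im A\not\subset H$, and we can
choose $z$ with $z,Az\notin H$. Write
\[
Az=\lambda z+w+Aw',\qquad \lambda\neq0,\quad w,w'\in E.
\]
After replacing $z$ by $z+\lambda^{-1}w$, we have $Az\in\lambda z+AE$. Use the
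block form with $b=1$ and $V'=(A-1)E\oplus\langle z\rangle$. The Schur
complement sends $v\in V'$ to the unique element of $V'$ congruent to $Av$
modulo $AE$. So it has the nonzero eigenvalue $\lambda$, and the case $n=3$
applies.

For odd $n\geq7$, Lemma \ref{lem:schur} reduces the assertion to size $n-2$.
\end{proof}

\begin{proposition}\label{prop:four-invertible}
An invertible matrix of even size $n\geq8$ which is not a dilatation lies in
$\cP_4$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:invertible}, it suffices to find an invertible
skew-symmetric $T$ such that $TA$ is not exceptional.

If $\rank(A-b)\leq1$ for some $b$, we may assume that $A=bI_n$ or
$A=b\smat1101\oplus bI_{n-2}$. For $T=J^{\oplus n/2}$ we get $\rho(TA)\leq1$,
which is enough.

Otherwise Lemma \ref{lem:planes}(1) gives $u,v$ such that
$u,v,A^{\top}u,A^{\top}v$ are independent. Put $T_0=uv^{\top}-vu^{\top}$. The
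symmetric and skew-symmetric parts of
\[
T_0A=u(A^{\top}v)^{\top}-v(A^{\top}u)^{\top}
\]
both have rank four. Hence, for general skew-symmetric $T$, the matrix $TA$ is
invertible and not symmetric, and $\rho(TA)\geq4$.
\end{proof}

\subsection{Five factors and the proof of Theorem \ref{thm:main}}

\begin{proposition}\label{prop:five}
Every admissible matrix of size $n\geq3$ lies in $\cP_5$.
\end{proposition}

\begin{proof}
If $A$ is singular, write $A=SA'$ as in Lemma \ref{lem:basic}(2) and apply
Proposition \ref{prop:four-singular} to $A'$. When $n=3$ and $\rank A=2$, we
choose the plane $H$ in the proof of that lemma so that it does not contain
$\ker A$. Then $A'$ maps $H$ isomorphically onto itself and is not nilpotent.

For invertible matrices we use the following observation. If
$\lambda_1\lambda_3\cdots\lambda_{2m-1}=\lambda_2\lambda_4\cdots\lambda_{2m}\neq0$,
then
\begin{equation}\label{eq:balanced}
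\diag(\lambda_1,\ldots,\lambda_{2m})\in\cP_4.
\end{equation}
Indeed, this matrix can be written as
\[
\diag(x_1,x_1,\ldots,x_m,x_m)\,\diag(1,y_1,y_1,\ldots,y_{m-1},y_{m-1},1).
\]
The first $2m-1$ entries determine the unknowns successively, and the last entry
is correct by the assumption.

Let $A$ be invertible of size four, in the form \eqref{eq:normal}. If $C$ is
scalar, then $A\in\cP_3$ by Lemma \ref{lem:scalar}. Otherwise choose
$\kappa\neq1$ with $\kappa^2=\det C$. Apply Lemma \ref{lem:sourour} to $C$ with
$a=\kappa f$, $e=\kappa b$ and general $b,f$. The resulting matrix $W$, together
with $\Sigma=0$, gives an $S$ for which $A^{-1}S$ has the distinct eigenvalues
$a,b,e,f$. Since $ab=ef$, we get $S^{-1}A\in\cP_4$ from \eqref{eq:balanced}.

Let $A$ be invertible of even size $n\geq6$, and proceed by induction. If $A$ is
not symmetric, it has an alternating plane $E$ by Lemma \ref{lem:terminal}. By
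induction, $A|_{E'}=SX$ with $S$ skew-symmetric and $X\in\cP_4$. Then
\eqref{eq:split} becomes
\[
A=\mat{A|_E}{0}{0}{S}\mat{I_2}{(A|_E)^{-1}B}{0}{X},
\]
and the last factor lies in $\cP_4$ by Lemma \ref{lem:schur}.

If $A$ is symmetric, it is congruent to a direct sum of copies of $I_4$ and
$I_6$. Let $i^2=-1$. The skew-symmetric matrix $K=J\oplus iJ\oplus J$ is similar
to $\diag(i,1,-i,-1,i,-i)$, so $K\in\cP_4$ by \eqref{eq:balanced}. Hence
$I_6=K^{-1}K\in\cP_5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:length}]
A skew-symmetric matrix has even rank. So a product of such matrices is singular
if $n$ is odd, and cannot have corank one if $n$ is even. Together with
Proposition \ref{prop:five}, this proves (1). Propositions
\ref{prop:obstruction} and \ref{prop:three} give (2). Propositions
\ref{prop:obstruction}, \ref{prop:four-singular} and
\ref{prop:four-invertible} give (3).

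A dilatation $A$ satisfies $\rho(A)\geq n-2$. So in even size $n\geq8$ it is
exceptional exactly when it is symmetric and $n\equiv2\pmod4$. With (1)--(3),
this proves the corollary and the upper bounds in (4).

For the lower bounds, recall that $\cP_1\subset\cP_3$ and $\cP_2\subset\cP_4$.
The matrix $\diag(1,2)\oplus J^{\oplus j}$, with a summand $0_1$ added if $n$ is
odd, is admissible and exceptional. It has $1$ as a simple eigenvalue, so it is
not in $\cP_2$. Its length is therefore at least four.

For $n\equiv2\pmod4$, the matrix $\diag(-1,1,\ldots,1)$ is an exceptional
dilatation. For $n=4$, so is $I_2\oplus iJ$, where $i^2=-1$. These matrices have
length five.

For $n=3$, let $A$ be the strictly upper triangular matrix whose three entries
above the diagonal equal $1$. It is admissible, and it is not in $\cP_4$ by
Proposition \ref{prop:four-singular}. Suppose that $A=SX$ with $S$
skew-symmetric and $X\in\cP_2$. Then $X$ is similar to $\diag(b,b,0)$, and $q_A$
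vanishes on the plane $\ker(X-b)$. This is impossible because
$\det(A+A^{\top})=2\neq0$. So $\ell(A)=5$.
\end{proof}

\begin{example}
The reflection $\diag(-1,1,\ldots,1)$ of size $n\geq3$ has length three if
$n\equiv0\pmod4$ and length five if $n\equiv2\pmod4$. It has no factorization if
$n$ is odd. It is never a product of exactly four skew-symmetric matrices.
On the other hand, for every even $n\geq8$ it is a limit of products of three,
because $\cP_3$ is dense by Theorem \ref{thm:main}(2). Thus the dependence on
$n$ modulo $4$ cannot be seen on the Zariski closures.
\end{example}

\end{document}
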